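\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Patt}[1]{\ensuremath{\operatorname{Patt}(#1)}}
\newcommand{\ForbSP}[1]{\ensuremath{\operatorname{CSP}_{\overline{\mathrm{SP}}}(#1)}}
\newcommand{\ForbTM}[1]{\ensuremath{\operatorname{CSP}_{\overline{\mathrm{TM}}}(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Excluded Topological Minors in Binary CSPs:\\
Tractability without Tutte Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A class of instances of the binary Constraint Satisfaction Problem (CSP) can be
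specified by excluding a pattern of allowed and disallowed pairs of values.
Cohen, Cooper, Jeavons and \v{Z}ivn\'y showed that excluding certain four-part
patterns as topological minors gives tractable classes that extend the class of
acyclic instances. Their proof works through a Tutte decomposition of the
constraint graph.

In this paper we prove the same theorem without decomposing the graph. A single
minimal choice gives a set of variables that can be eliminated, and the only
theorem of graph theory required is that any two vertices of a 2-connected graph
lie on a cycle. The argument also covers the two other patterns whose
tractability they established by decomposition into a tree.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the binary Constraint Satisfaction Problem (CSP) we are asked to give values
to a set of variables so that every pair of variables receives an allowed pair of
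values. The problem is NP-complete, but it becomes tractable under suitable
restrictions on the constraint graph~\cite{Freuder,Grohe} or on the constraint
relations~\cite{Bulatov,Zhuk}. Restrictions that involve both are called
\emph{hybrid}; see~\cite{survey} for a survey.

Many hybrid classes arise from forbidding a small configuration, or
\emph{pattern}. The tractable cases are known for patterns built from disallowed
pairs only~\cite{pivot} and for patterns on two constraints~\cite{CE}. Cohen,
Cooper, Jeavons and \v{Z}ivn\'y~\cite{CCJZ15,CCJZ} strengthened this mechanism by
forbidding all subdivisions of a pattern, that is, by excluding it as a
\emph{topological minor}. Their main tractability
result~\cite[Theorem~5.4]{CCJZ} starts from a tractable pattern $P_0$ on three
variables and attaches a cycle of constraints to its two ends. It states that
excluding the resulting pattern $P$ as a topological minor gives a tractable
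class. This class contains every acyclic instance.

The proof in~\cite{CCJZ}, which is the only one we know of, relies on Tutte's
decomposition theorem~\cite{Tutte} and on the algorithm of Hopcroft and
Tarjan~\cite{HT} to arrange the constraint graph into a tree of pieces. The
leaves of this tree are then eliminated in turn. Leaves with a 3-connected torso
are analysed using Menger's theorem and a path through the rest of the graph.
Three other kinds of leaf (those attached at one variable, those with at most
three variables, and those whose torso is a cycle) are left to the reader.

We show that the decomposition is unnecessary. Among the non-empty sets of
variables that have at most two neighbours \emph{and a connected complement},
take a minimal one. Minimality makes the set well connected, and the complement
supplies the outside path. It follows in a few lines that $P_0$ cannot occur
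inside the set. Since this is needed only as an existence statement, the
algorithm has no structure to build or maintain: it repeatedly eliminates any
connected set that has at most two neighbours and avoids $P_0$. There are no
kinds of leaf to distinguish.

We retain three ideas from~\cite{CCJZ}: projecting a sub-instance onto two
variables, completing an occurrence of $P_0$ by a cycle, and tracing a new
disallowed pair back along a path. We give complete proofs of these steps, and in
the last of them we supply a necessary detail (see Example~\ref{ex:trim}).
Choosing a minimal side of a separator is a classical device, used for instance
in the work of Watkins~\cite{Watkins} and Mader~\cite{Mader} on atoms, and our
graph lemma can be viewed as a weak form of the existence of a leaf in Tutte's
decomposition. The contribution here is that this weak form is sufficient and has
a short direct proof.

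The paper is organised as follows. Section~\ref{sec:prelim} recalls the
definitions. In Section~\ref{sec:graphs} we prove the graph lemma, and in
Section~\ref{sec:elim} we describe the elimination algorithm. In
Section~\ref{sec:classes} we deduce the main theorem (Theorem~\ref{thm:main})
and two companion results from~\cite{CCJZ}. Section~\ref{sec:concl} contains
concluding remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{The CSP}

A \emph{binary CSP instance} $I$ has a finite set $V$ of variables, a finite
domain $D(v)$ for each $v\in V$, and a constraint
$R_{uv}\subseteq D(u)\times D(v)$ for each pair of distinct variables, where
$R_{vu}$ is the transpose of $R_{uv}$. A \emph{solution} chooses a value
$s(v)\in D(v)$ for every $v$ so that $(s(u),s(v))\in R_{uv}$ for all $u\neq v$.
We write $n$ for the number of variables and $d$ for the largest domain size. A
class of instances is \emph{tractable} if the existence of a solution can be
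decided, for instances in the class, in time polynomial in $n$ and $d$.

The \emph{constraint graph} $G_I$ has vertex set $V$, with $u$ adjacent to $v$
when $R_{uv}\neq D(u)\times D(v)$. For $A\subseteq V$, we write $I[A]$ for the
sub-instance on the variables in $A$.

\subsection{Patterns}

The notions in the rest of this section are those of~\cite{CCJZ}, except that the
term \emph{thin} is introduced here for convenience.

\begin{definition}
A \emph{pattern} consists of a finite set of \emph{points}, partitioned into
\emph{parts}, a set of \emph{positive edges} and a set of \emph{negative edges}.
Every edge joins two points in different parts. A pattern is \emph{thin} if no
two parts are joined by more than one negative edge.
\end{definition}

An instance $I$ determines a pattern $\Patt{I}$. Its points are the pairs $(v,a)$
with $a\in D(v)$, grouped into parts according to $v$. For $u\neq v$, the points
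$(u,a)$ and $(v,b)$ are joined by a positive edge if $(a,b)\in R_{uv}$ and by a
negative edge otherwise. We identify each part with its variable. Thus two
variables are adjacent in $G_I$ exactly when some negative edge joins them.

\begin{definition}\label{def:subdiv}
To \emph{subdivide} a pattern between parts $U$ and $W$, add a new part $Z$ and
replace each edge $pq$ with $p\in U$, $q\in W$ as follows. A positive edge becomes
two positive edges $pz$ and $zq$, for a new point $z\in Z$. A negative edge
becomes two negative edges $pz'$ and $z''q$, for two new points $z',z''\in Z$.
A \emph{subdivision} of a pattern is the result of zero or more such operations.
\end{definition}

By repeating this operation we can \emph{insert $t$ parts} in a row between $U$
and $W$. A positive edge $pq$ then becomes a path of positive edges from $p$ to
$q$, with one point in each new part. A negative edge $pq$ becomes $t+1$ pairwise
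disjoint negative edges joining consecutive parts, the first containing $p$ and
the last containing $q$. Clearly, every subdivision of a thin pattern is thin.

\subsection{Forbidding patterns}

\begin{definition}
An \emph{occurrence} of a pattern $P$ in an instance $I$ is a map from the points
of $P$ to the points of $\Patt{I}$, not necessarily injective, which sends edges
to edges of the same sign, and under which two points have images in the same
part if and only if they lie in the same part.

The class of instances with no occurrence of $P$ is denoted $\ForbSP{P}$. The
class of instances with no occurrence of any subdivision of $P$ is denoted
$\ForbTM{P}$. We call $P$ \emph{sub-pattern tractable} if $\ForbSP{P}$ is
tractable, and \emph{topological-minor tractable} if $\ForbTM{P}$ is tractable.
\end{definition}

Deleting variables or domain values cannot create an occurrence, so both classes
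are closed under these operations. For a fixed $P$, membership of $\ForbSP{P}$
can be tested in polynomial time by trying all maps.

\section{Detachable sets in graphs}\label{sec:graphs}

For a set $A$ of vertices of a graph $G$, let $N(A)$ be the set of vertices
outside $A$ that have a neighbour in $A$. We call $A$ \emph{detachable} if it is
non-empty, the induced subgraph $G[A]$ is connected, and $|N(A)|\leq 2$.

Recall that a graph with at least three vertices is \emph{2-connected} if it
cannot be disconnected by deleting at most one vertex. We use Whitney's
theorem~\cite{Whitney} that any two vertices of such a graph lie on a common
cycle.

\begin{lemma}\label{lem:graph}
Every non-empty graph $G$ has a detachable set $A$ such that, for all distinct
$x,y,z\in A$, some cycle of $G-y$ passes through $x$ and $z$.
\end{lemma}

\begin{proof}
We may assume that $G=(V,E)$ is connected and has at least two vertices. Let $A$
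be minimal among the non-empty proper subsets of $V$ such that
\begin{equation}\tag{$*$}
|N(A)|\leq 2 \quad\text{and}\quad G-A \text{ is connected.}
\end{equation}
Such sets exist, since the complement of a single vertex is one. Every component
of $G[A]$ has a neighbour outside $A$, so each of them also satisfies $(*)$.
Hence $G[A]$ is connected and $A$ is detachable.

Let $x,y,z\in A$ be distinct. If $N(A)$ were a single vertex, then removing one
of its neighbours from $A$ would preserve $(*)$. So $N(A)=\{u,v\}$ with
$u\neq v$. Let $H$ be the graph $G[A\cup\{u,v\}]-y$, with the edge $uv$ added if
it is absent.

We claim that $H$ is 2-connected. Suppose that $H-S$ is disconnected, where
$|S|\leq 1$. As $u$ and $v$ are adjacent in $H$, some component $X$ of $H-S$
contains neither of them. Then $X\subseteq A$, and in $G$ we have
$N(X)\subseteq S\cup\{y\}$. Let $A'$ be the complement in $V$ of the component of
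$G-X$ that contains $V\setminus A$. Then
\[
X\subseteq A'\subseteq A
\quad\text{and}\quad
N(A')\subseteq N(X)\subseteq S\cup\{y\}.
\]
Thus $A'$ satisfies $(*)$, and so $A'=A$. This gives $\{u,v\}\subseteq S$, which
is impossible.

Therefore $H$ has a cycle through $x$ and $z$. If it uses the edge $uv$, replace
that edge by a path from $u$ to $v$ in the connected graph $G-A$.
\end{proof}

\section{Eliminating variables}\label{sec:elim}

A detachable set communicates with the rest of an instance through at most two
variables, so it can be replaced by constraints on those variables.

\begin{construction}\label{con:elim}
Let $A$ be a detachable set of $G_I$, and suppose that the set $\Sigma$ of
solutions of $I[A\cup N(A)]$ is non-empty. The instance $I/A$ is obtained from
$I$ as follows:
\begin{itemize}
\item delete the variables in $A$;
\item for each $u\in N(A)$, delete from $D(u)$ all values outside
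$\{s(u)\mid s\in\Sigma\}$;
\item if $N(A)$ consists of two variables $u,v$, replace $R_{uv}$ by
$R^*_{uv}=\{(s(u),s(v))\mid s\in\Sigma\}$.
\end{itemize}
\end{construction}

Every solution of $I$ restricts to a solution of $I/A$. Conversely, every
solution of $I/A$ agrees on $N(A)$ with a member of $\Sigma$, and the two combine
to give a solution of $I$.

\begin{lemma}\label{lem:elim}
If $P$ is thin and $I\in\ForbTM{P}$, then $I/A\in\ForbTM{P}$.
\end{lemma}

\begin{proof}
Suppose that $h$ is an occurrence in $I/A$ of a subdivision $Q$ of $P$. Since $h$
is not an occurrence in $I$, we must have $N(A)=\{u,v\}$, and $h$ must send a
negative edge $e$ to a pair of points $(u,a),(v,b)$ with
$(a,b)\in R_{uv}\setminus R^*_{uv}$. Let $U$ and $W$ be the parts sent to $u$ and
$v$. As $Q$ is thin, $e$ is the only negative edge between them, and all other
edges of $Q$ are sent to edges of the correct sign in $\Patt{I}$.

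The value $b$ was not deleted, so some $s\in\Sigma$ has $s(v)=b$. Changing $s(u)$
to $a$ must violate a constraint on $u$, and this constraint is not $R_{uv}$.
Hence a negative edge of $\Patt{I}$ joins $(u,a)$ to a point of some $w\in A$.
Symmetrically, a negative edge joins $(v,b)$ to a point of some $w'\in A$. Choose
a path $w=w_1,\ldots,w_t=w'$ in $G_I[A]$, possibly with $t=1$.

Insert $t$ parts between $U$ and $W$, and extend $h$ by sending them to the
unused variables $w_1,\ldots,w_t$, as follows. Of the disjoint negative edges
that replace $e$, send the first and last to the two edges just found, and the
others to any negative edges between consecutive $w_i$. Each positive edge
between $U$ and $W$ was sent to $(u,s'(u)),(v,s'(v))$ for some $s'\in\Sigma$;
send its new points to $(w_1,s'(w_1)),\ldots,(w_t,s'(w_t))$. We obtain an
occurrence in $I$ of a subdivision of $P$, which is a contradiction.
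\end{proof}

\begin{example}\label{ex:trim}
The reduction described in~\cite{CCJZ} removes pairs from $R_{uv}$ and leaves the
domains unchanged. To see why we also delete values, let $D(u)=D(v)=\{0,1\}$ and
$D(w)=\{0\}$, and let the only negative edges join $(w,0)$ to $(u,1)$ and to
$(v,1)$. Eliminating $w$ without deleting values creates a negative edge between
$(u,1)$ and $(v,0)$. This edge cannot be traced back through $w$, because $(v,0)$
was on no negative edge. Construction~\ref{con:elim} deletes the value $1$ from
both domains instead.
\end{example}

\begin{proposition}\label{prop:alg}
Let $P$ be a thin pattern and let $P_0$ be a sub-pattern tractable pattern.
Suppose that every $I\in\ForbTM{P}$ with at least one variable has a detachable
set $A$ with $I[A]\in\ForbSP{P_0}$. Then $P$ is topological-minor tractable.
\end{proposition}

\begin{proof}
The detachable sets are the components of the graphs $G_I-S$ with $|S|\leq 2$, so
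we can find such a set $A$ in polynomial time by trying them all.

For each of the at most $d^2$ solutions of $I[N(A)]$, delete from $I[A]$ the
values that conflict with it. The resulting instance is in $\ForbSP{P_0}$, so we
can decide in polynomial time whether it has a solution. This tells us which
assignments to $N(A)$ extend to a member of $\Sigma$. If none does, then $I$ has
no solution. Otherwise we replace $I$ by $I/A$, which is in $\ForbTM{P}$ by
Lemma~\ref{lem:elim}, and repeat. If no variables remain, then the original
instance has a solution. There are at most $n$ rounds, and domains never grow.
\end{proof}

\section{Tractable classes that extend acyclicity}\label{sec:classes}

We can now prove the main theorem. One of the patterns to which it applies is
shown in Figure~\ref{fig:P}. Every subdivision of such a pattern has a cycle of
parts joined by negative edges, so the corresponding class contains all instances
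whose constraint graph is acyclic.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,dot/.style={circle,fill,inner sep=1.5pt}]
\draw (0,0) ellipse (0.3 and 0.85);
\draw (4,0) ellipse (0.3 and 0.85);
\draw (2,1.5) ellipse (0.3 and 0.6);
\draw (2,-1.4) ellipse (0.3 and 0.6);
\node[dot] (a) at (0,0.5) {};
\node[dot] (p1) at (0,0) {};
\node[dot] (p2) at (0,-0.5) {};
\node[dot] (c) at (4,0.5) {};
\node[dot] (r1) at (4,0) {};
\node[dot] (r2) at (4,-0.5) {};
\node[dot] (b1) at (2,1.8) {};
\node[dot] (b2) at (2,1.2) {};
\node[dot] (q1) at (2,-1.1) {};
\node[dot] (q2) at (2,-1.7) {};
\draw[thick] (a)--(b1) (b1)--(c);
\draw[thick,dashed] (a)--(b2) (b2)--(c) (p1)--(r1) (p2)--(q1) (q2)--(r2);
\node at (-0.6,0) {$p_1$};
\node at (-0.6,-0.5) {$p_2$};
\node at (4.6,0) {$r_1$};
\node at (4.6,-0.5) {$r_2$};
\node at (2.55,-1.0) {$q_1$};
\node at (1.45,-1.75) {$q_2$};
\node at (-0.2,1.15) {$U_1$};
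\node at (2,2.4) {$U_2$};
\node at (4.2,1.15) {$U_3$};
\node at (2,-2.3) {$U_4$};
\end{tikzpicture}
\caption{A pattern $P$ from~\cite{CCJZ} covered by Theorem~\ref{thm:main}. Ovals
are parts, solid edges are positive and dashed edges are negative. The unlabelled
points form $P_0$.}
\label{fig:P}
\end{figure}

\begin{theorem}[{\cite[Theorem~5.4]{CCJZ}}]\label{thm:main}
Suppose that $P_0$ is a thin, sub-pattern tractable pattern with three parts
$U_1,U_2,U_3$, in which no edge joins $U_1$ to $U_3$. Form $P$ by adding a fourth
part $U_4$, new points $p_1,p_2\in U_1$, $r_1,r_2\in U_3$ and $q_1,q_2\in U_4$,
and the negative edges $p_1r_1$, $p_2q_1$ and $q_2r_2$. Then $P$ is
topological-minor tractable.
\end{theorem}

\begin{proof}
The pattern $P$ is thin. Let $I\in\ForbTM{P}$ have at least one variable, and let
$A$ be the set given by Lemma~\ref{lem:graph} for $G_I$. By
Proposition~\ref{prop:alg}, it is enough to show that $P_0$ does not occur in
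$I[A]$.

Suppose that it does, with $U_1,U_2,U_3$ sent to $x,y,z$. A cycle of $G_I-y$
through $x$ and $z$ consists of two internally disjoint paths from $x$ to $z$, of
lengths $k\geq 1$ and $\ell\geq 2$, say. In $P$, insert $k-1$ parts between $U_1$
and $U_3$, and $\ell-2$ parts between $U_4$ and $U_3$. This leaves $P_0$ intact
and turns the three added edges into $k+\ell$ negative edges, one for each edge
of the cycle. These edges share no points with each other or with $P_0$, so each
can be sent to any negative edge between the corresponding two variables. Hence a
subdivision of $P$ occurs in $I$, which is a contradiction.
\end{proof}

The same set $A$ deals with the patterns $K$ and $L$
of~\cite[Theorems~5.1 and~5.3]{CCJZ}. Let $J$ be a path of two negative edges and
$L$ a path of three negative edges, in each case with every point in its own
part. Let $K$ be obtained from $J$ by joining its two end parts with a negative
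edge on two new points. We use the known fact that $J$ is sub-pattern
tractable~\cite{pivot}.

\begin{theorem}[\cite{CCJZ}]
The patterns $K$ and $L$ are topological-minor tractable.
\end{theorem}

\begin{proof}
Both patterns are thin. We again apply Proposition~\ref{prop:alg}, with $A$ given
by Lemma~\ref{lem:graph}.

For $K$, take $P_0=J$. If $J$ occurs in $I[A]$ on $x,y,z$, with $y$ in the
middle, then any path from $x$ to $z$ in $G_I-y$ extends it to an occurrence of a
subdivision of $K$.

For $L$, let $P_0$ be the disjoint union of two copies of $J$. This pattern is
sub-pattern tractable. Indeed, if an instance avoids $P_0$ but contains $J$, then
assigning and removing the three variables of one occurrence of $J$, in each of
at most $d^3$ ways, leaves an instance of $\ForbSP{J}$. Now suppose that $P_0$
occurs in $I[A]$, on the disjoint triples $x,y,z$ and $x',y',z'$. Some cycle of
$G_I-y$ passes through $x$ and $x'$, and one of its two arcs between them avoids
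$y'$. Take a shortest subpath of this arc from $\{x,z\}$ to $\{x',z'\}$. By
symmetry we may assume that it runs from $x$ to $x'$. Then
$z,y,x,\ldots,x',y',z'$ is a path in $G_I$, and it carries an occurrence of $L$
with parts inserted between its two middle parts.
\end{proof}

\section{Conclusions and open problems}\label{sec:concl}

We have shown that the tractability results of~\cite[Section~5]{CCJZ} follow from
one minimal choice in the constraint graph and one elimination rule. For the main
theorem our algorithm makes at most $nd^2$ calls to the algorithm for
$\ForbSP{P_0}$, matching the bound in~\cite{CCJZ}. Searching exhaustively for the
next set to eliminate is slower than computing a Tutte decomposition, so the gain
is in the proof and not in the running time.

The algorithm can be run on an arbitrary instance. It either answers correctly or
finds no set to eliminate, and in the latter case a subdivision of $P$ occurs in
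the input. This does not decide membership of $\ForbTM{P}$, whose complexity was
left open in~\cite{CCJZ}. It would also be interesting to know whether a similar
argument can handle sets with three neighbours. The obstacle is that eliminating
such a set generally produces a ternary constraint.

\end{document}
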